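# Strong consistency of the initial monotone and convex sequence estimators under minimal conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a reversible Markov chain, a suitably truncated sum of autocovariances equals the asymptotic variance minus a nonnegative approximation error. The maximum of its empirical version over the truncation point is therefore a natural estimator with no tuning parameter. The initial sequence estimators of Geyer (1992) are of this kind. They are widely used in Markov chain Monte Carlo, but their published guarantees are one-sided. We prove that the initial monotone and initial convex sequence estimators converge almost surely to the asymptotic variance, for every Harris ergodic reversible chain, every square integrable function and every initial distribution. No mixing rate or higher moment is required. The main step is a strong law for the Bartlett estimator that holds uniformly in the bandwidth whenever the asymptotic variance is finite.

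*Keywords:* asymptotic variance, initial sequence estimator, maximal inequality, reversible Markov chain, tuning parameter selection

## 1 Introduction

An empirical criterion is usually optimized in order to choose a tuning parameter. Chacón and Tenreiro (2024) pointed out that the optimal *value* is useful too. If the mean of the criterion is a functional minus a nonnegative error that can be made small, then the maximum of the criterion estimates that functional. They applied this to cross-validation and the integral of a squared density. Their analysis rests on an approximation that is uniform in the bandwidth, so the instability of the maximizer does no harm.

Here we apply this principle to an open problem in Markov chain Monte Carlo. The error of an ergodic average is measured by its asymptotic variance $\sigma^2$, which must be estimated from the same run. Batch means and lag window estimators are known to be strongly consistent for deterministic bandwidths, under mixing rates and moments of order higher than two (Jones et al., 2006; Flegal and Jones, 2010; Vats et al., 2018). For reversible chains, the estimator of Berg and Song (2023) needs only two moments, but it requires geometric ergodicity and a tuning parameter smaller than an unknown spectral gap.

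In contrast, the initial positive, monotone and convex sequence estimators of Geyer (1992) need no tuning. A version of the monotone one underlies the effective sample size reported by Stan (Vehtari et al., 2021). Geyer proved that their lower limit is almost surely at least $\sigma^2$, and left their consistency open. The multivariate extensions of Kosorok (2000) and Dai and Jones (2017) have the same one-sided guarantee. Both Berg and Song (2023) and Banerjee and Vats (2024) record strong consistency as unresolved.

We settle this question for the monotone and convex estimators, assuming only Harris ergodicity, reversibility and a finite second moment. In particular, the function may be unbounded while the chain mixes arbitrarily slowly. For the positive estimator we obtain consistency only after a slight trimming.

Section 2 states the results, Section 3 gives some extensions and Section 4 contains a discussion. The main theorem is proved in Section 5, using two results established in the appendices.

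## 2 Estimation of the asymptotic variance

Let $(X_t)$ be a Markov chain with kernel $P$ on a standard Borel space, and suppose that we observe $Y_t=f(X_t)$ for $t=1,\dots,n$. We make the following assumptions.

**(P)** $P$ is reversible with respect to a probability $\pi$, and Harris ergodic: $P^j(x,\cdot)\to\pi$ in total variation for every $x$.

**(F)** $0<\operatorname{Var}_\pi f<\infty$.

We may take $\int f\,d\pi=0$. The autocovariances are $\gamma_j=\langle f,P^jf\rangle=\int\lambda^j\rho(d\lambda)$, where the inner product is that of $L^2(\pi)$ and $\rho$ is a finite measure on $(-1,1)$. Hence $\Gamma_k=\gamma_{2k}+\gamma_{2k+1}$ is nonnegative, convex and decreases to zero. The functional of interest is
$$\sigma^2=\int\frac{1+\lambda}{1-\lambda}\,\rho(d\lambda)=-\gamma_0+2\sum_{k\ge0}\Gamma_k\in(0,\infty].$$

The connection with cross-validation comes from $g_m=\sum_{j<m}P^jf$, which approximately solves the Poisson equation $g-Pg=f$. If $\sigma^2<\infty$, then
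$$-\gamma_0+2\sum_{k<m}\Gamma_k=-\gamma_0+2\{2\langle f,g_m\rangle-\langle g_m,(I-P)g_m\rangle\}=\sigma^2-2\int\frac{\lambda^{2m}}{1-\lambda}\,\rho(d\lambda).$$
The expression in braces has the form of the least squares cross-validation criterion, with its sign reversed. The last integral is the squared error of $g_m$ in the Dirichlet norm, and it plays the role of the mean integrated squared error.

Let $\widehat\gamma_j=n^{-1}\sum_{t=1}^{n-j}(Y_t-\bar Y)(Y_{t+j}-\bar Y)$, with empty sums equal to zero, and let $\widehat\Gamma_k=\widehat\gamma_{2k}+\widehat\gamma_{2k+1}$. Maximizing the empirical criterion, with monotonicity imposed on its terms, gives the initial monotone sequence estimator:
$$\widehat\sigma^2_{\rm mon}=\max_{m\ge0}\Big\{-\widehat\gamma_0+2\sum_{k<m}\min_{j\le k}\widehat\Gamma_j\Big\}=-\widehat\gamma_0+2\sum_{k\ge0}\widetilde\Gamma_k,\qquad \widetilde\Gamma_k=\Big(\min_{j\le k}\widehat\Gamma_j\Big)_+ .$$
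The maximum is attained at $\widehat m=\min\{k:\widehat\Gamma_k\le0\}$. The initial convex sequence estimator $\widehat\sigma^2_{\rm con}$ replaces $(\widetilde\Gamma_k)$ by its greatest convex minorant. The initial positive sequence estimator is $-\widehat\gamma_0+2\sum_{k<\widehat m}\widehat\Gamma_k$.

**Theorem 1.** *Under* (P) *and* (F), *for every initial distribution,*
$$\widehat\sigma^2_{\rm mon}\to\sigma^2\quad\text{and}\quad\widehat\sigma^2_{\rm con}\to\sigma^2\qquad\text{almost surely}.$$

The proof needs only a crude bound on $\widehat m$, because it controls a smoothed criterion at all relevant truncation points at once. That criterion is the Bartlett estimator
$$B(b)=\widehat\gamma_0+2\sum_{j\ge1}(1-j/b)_+\,\widehat\gamma_j,\qquad b=1,2,\dots$$

**Theorem 2.** *Assume* (P), (F) *and $\sigma^2<\infty$. For every $\alpha\in(0,1)$ and every initial distribution,*
$$\lim_{L\to\infty}\ \limsup_{n\to\infty}\ \max_{L\le b\le n^\alpha}|B(b)-\sigma^2|=0\qquad\text{almost surely}.$$

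*Remark 1.* Finiteness of $\sigma^2$ is the hypothesis of the central limit theorem of Kipnis and Varadhan (1986). It provides no variance for $B(b)$ and no rate in the ergodic theorem for the products $Y_tY_{t+j}$. Thus Theorem 2 is not accessible by a union bound over $b$.

*Remark 2.* The main new ingredient is Lemma 4. After a randomization, choosing a bandwidth amounts to choosing a threshold. A threshold chosen with hindsight can be tracked by one of a small number of adapted processes, because the past and the future of a reversible chain have the same law given the present. Each of these processes can then be handled by a martingale inequality.

## 3 Extensions

In this section $\sigma^2<\infty$. We also use the paired criterion
$$B^*(b)=-\widehat\gamma_0+2\sum_{k\ge0}(1-k/b)_+\,\widehat\Gamma_k=B(2b)+b^{-1}\sum_{k<b}\widehat\gamma_{2k+1}. \tag{1}$$
By Lemma 1 below, Theorem 2 holds for $B^*$ as well.

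### 3.1 Data-driven bandwidths

By Theorem 2, $B(\widehat b)$ is strongly consistent for *any* bandwidth selector such that, almost surely, $\widehat b\to\infty$ and $\widehat b\le n^\alpha$ eventually. No stability of $\widehat b$ is needed.

Moreover, for fixed $b$ the limit of $B^*(b)$ is at most $\sigma^2$. Hence $\max_{b\le n^\alpha}B^*(b)$, a direct analogue of the estimator of Chacón and Tenreiro, is strongly consistent.

### 3.2 Confidence intervals

The Kipnis–Varadhan theorem extends to any initial distribution by the coupling used in Section 5. With Theorem 1, it shows that $\sqrt n(\bar Y-\int f\,d\pi)/\widehat\sigma$ is asymptotically standard normal for both estimators. The usual Monte Carlo confidence intervals are therefore asymptotically exact, and not merely conservative.

### 3.3 A trimmed initial positive sequence estimator

Fix $\delta\in(0,1)$. When $\widehat m\ge L$, positivity gives
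$$\sum_{L\le k\le(1-\delta)\widehat m}\widehat\Gamma_k\le\{B^*(\widehat m)-B^*(L)\}/(2\delta).$$
We show in Section 5 that $\widehat m\le4n^{3/4}$ eventually, so the right side becomes negligible as $n\to\infty$ and then $L\to\infty$. Also, $\widehat m\to\infty$ unless $\Gamma_k=0$ for all $k\ge1$. It follows that $-\widehat\gamma_0+2\sum_{k\le(1-\delta)\widehat m}\widehat\Gamma_k\to\sigma^2$ almost surely.

## 4 Discussion

Viewing an estimator as the maximum of a criterion with one-sided bias splits its analysis in two. The lower bound follows by fixing the tuning parameter, and this is the part known since 1992. The upper bound requires a law that is uniform in the tuning parameter. For reversible chains, such a law needs nothing beyond a finite asymptotic variance.

Our argument does not cover the untrimmed positive estimator, that is, $\delta=0$ in Section 3.3. It would suffice to prove Theorem 2 for the rectangular lag window. That window is not positive definite, so the seminorm argument of Appendix A does not apply to it.

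## 5 Proof of Theorem 1

Besides Theorem 2 we use two lemmas. The second is proved in Appendix B.

**Lemma 1.** *Almost surely, $\widehat\gamma_j\to\gamma_j$ for each $j$, and $\lim_{L}\limsup_n\max_{j\ge L}|\widehat\gamma_j|=0$.*

**Lemma 2.** *If $\sigma^2<\infty$ and $h=\lfloor n^{3/4}\rfloor$, then $\sum_{h<k\le2h}|\widehat\Gamma_k|\to\infty$ almost surely.*

It is enough to prove Theorem 2 and these lemmas for a stationary chain. Indeed, by (P) any version of the chain can be coupled with a stationary one so that they agree from some finite time on (Thorisson, 2000). Altering finitely many observations changes $B(b)^{1/2}$ and $\widehat\gamma_j$ by $o(1)$, uniformly in $b$ and $j$, and changes the sequence $(\widehat\gamma_j)$ by $O(1)$ in $\ell^1$ norm. In the proofs of these three results, $(X_t)_{t\in\mathbb Z}$ is therefore stationary. By (P) it is mixing, so every power of the shift is ergodic.

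*Proof of Lemma 1.* The first claim is the ergodic theorem. For the second, the Cauchy–Schwarz inequality and the ergodic theorem allow us to ignore $\bar Y$ and to assume that $f$ is bounded and centred. For $j\ge L$ write
$$Y_{t+j}=P^Lf(X_{t+j-L})+\sum_{i<L}\{P^if(X_{t+j-i})-P^{i+1}f(X_{t+j-i-1})\}.$$
Multiplied by $Y_t$, each term in braces is a bounded martingale difference in $t$. By Azuma's inequality and the Borel–Cantelli lemma, its contribution to $\widehat\gamma_j$ tends to zero uniformly in $j$. The first term contributes at most $\|f\|\,\|P^Lf\|+o(1)$, and $\|P^Lf\|\to0$. ∎

*Lower bound.* This is Geyer's result, which we reprove for completeness. By Lemma 1, $\widetilde\Gamma_j\to\Gamma_j$ for each $j$. If $\Gamma_k>0$, the line through $(k,\Gamma_k)$ and $(k+1,\Gamma_{k+1})$ lies below $(\Gamma_j)$ and has negative slope. Lowered by any $\varepsilon>0$, it eventually lies below $(\widetilde\Gamma_j)$, and hence below the convex minorant of that sequence. Fatou's lemma gives $\liminf\widehat\sigma^2_{\rm con}\ge\sigma^2$.

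*Upper bound.* Since $\widehat\sigma^2_{\rm con}\le\widehat\sigma^2_{\rm mon}$, it remains to show that $\limsup\widehat\sigma^2_{\rm mon}\le\sigma^2$ when $\sigma^2<\infty$. By (1), Lemma 1 and Theorem 2,
$$\varepsilon_L=\limsup_n\max_{L\le b\le4n^{3/4}}|B^*(b)-\sigma^2|\to0\quad\text{as }L\to\infty .$$
If $\widehat m>4h$, then $\sum_{h<k\le2h}|\widehat\Gamma_k|\le B^*(4h)+\widehat\gamma_0$, and the right side is bounded. So Lemma 2 gives $\widehat m\le4n^{3/4}$ eventually.

If $\widehat m\ge2L$, then
$$B^*(\widehat m)-B^*(L)\ge2\sum_{L\le k<\widehat m}(1-k/\widehat m)\widetilde\Gamma_k\ge\frac12\sum_{k\ge L}\widetilde\Gamma_k .$$
The last step is Chebyshev's sum inequality: both factors are nonincreasing, and the first has average at least $1/4$. If $\widehat m<2L$, then $\widetilde\Gamma_k=0$ for $k\ge2L$. Combining the two cases,
$$\limsup_n\widehat\sigma^2_{\rm mon}\le-\gamma_0+2\sum_{k<2L}\Gamma_k+8\varepsilon_L\le\sigma^2+8\varepsilon_L .$$
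Letting $L\to\infty$ completes the proof. ∎

## Appendix A. Detailed analysis of $B(b)$

This appendix proves Theorem 2. It uses the martingale approximation of Kipnis and Varadhan (1986) and the forward-backward decomposition of Lyons and Zheng (1988); see also Wu (1999). The random cuts come from the stationary bootstrap of Politis and Romano (1994). Chaining over adapted processes follows the approach of Rakhlin, Sridharan and Tewari (2015). The use of symmetry in Lemma 4 was suggested by the work of Deroin et al. (2013) on random homeomorphisms of the line. Throughout, $C$ denotes an absolute constant that may vary.

### A.1 Reduction to martingales

For $a=(a_1,\dots,a_n)$, extended by zeros, define the seminorm
$$\|a\|_b^2=\frac1b\sum_{i\in\mathbb Z}(a_{i+1}+\dots+a_{i+b})^2=\sum_{t,u}a_ta_u(1-|t-u|/b)_+ .$$
Then $B(b)=\|Y-\bar Y\mathbf 1\|_b^2/n$. For $b\le n$, the Cauchy–Schwarz inequality gives
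$$\|\bar a\mathbf 1\|_b^2\le nb\,\bar a^2\le2\|a\|_b^2. \tag{2}$$

Let $d$ be such that $D_t=d(X_{t-1},X_t)$ is square integrable with $\mathbb E(D_t\mid X_{t-1})=0$. Put $\widetilde D_t=d(X_t,X_{t-1})$, $M_t=D_1+\dots+D_t$ and $v(x)=\mathbb E(D_1^2\mid X_0=x)$. We use the inequality of Bercu and Touati (2008, Theorem 2.1) in the following form. For a stopping time $T$, a predictable process $(G_t)$ and $x,y>0$,
$$\mathbb P\Big(\Big|\sum_{T<t\le n}G_tD_t\Big|\ge x,\ \sum_{T<t\le n}G_t^2\{D_t^2+v(X_{t-1})\}\le y\Big)\le2e^{-x^2/(2y)}\,\mathbb P(T\le n). \tag{3}$$
The last factor comes from conditioning on the past at time $T$.

**Proposition 1.** *Almost surely, $\limsup_n\max_{b\le n^\alpha}\|D\|_b^2/n\le C\,\mathbb ED_1^2$. The same holds for $\widetilde D$.*

*Proof of Theorem 2.* Put $\|f\|_*^2=\sigma^2+\gamma_0=2\int(1-\lambda)^{-1}\rho(d\lambda)$. Functions $g-Pg$ with bounded $g$ are dense for this norm, because $(I-P)\{(1+\varepsilon)I-P\}^{-1}f\to f$ and $\|g-Pg\|_*\le2\|g\|$.

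For $f=g-Pg$, the function $d(x,y)=g(y)-Pg(x)$ satisfies
$$\mathbb E(D_t\mid X_{t-1})=0,\qquad \mathbb ED_t^2=\sigma^2,\qquad Y_{t-1}+Y_t=D_t+\widetilde D_t . \tag{4}$$
By continuity, a function $d$ satisfying (4) exists whenever $\sigma^2<\infty$. Thus $2Y_t=D_t+\widetilde D_t+(Y_t-Y_{t-1})$. By telescoping, the last sequence has squared seminorm at most $C\sum_{t=0}^nY_t^2$. So (2) and Proposition 1 give
$$\limsup_n\max_{b\le n^\alpha}B(b)\le C\|f\|_*^2\quad\text{almost surely}.$$
Both $B(b)^{1/2}$ and $\sigma$ are seminorms in $f$. It therefore suffices to treat $f=g-Pg$ with bounded $g$.

In that case $\|Y-D\|_b^2/n\le8\|g\|_\infty^2/b$ and $n^\alpha\bar Y^2\to0$. Also
$$\|D\|_b^2=\sum_tD_t^2+2\sum_tD_tG_t,\qquad G_t=\sum_{1\le j<t}(1-j/b)_+D_{t-j}.$$
By Azuma's inequality, eventually $|G_t|\le\sqrt b\log n$ for all $t,b\le n$. Applying it again, with $G_t$ truncated at this level, shows that eventually $|\sum_tD_tG_t|\le\sqrt{nb}\log^2n$ for all $b\le n$. Finally, $n^{-1}\sum_tD_t^2\to\sigma^2$. ∎

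### A.2 Auxiliary randomization

To prove Proposition 1 we may assume $\mathbb ED_1^2=1$. Put
$$e_t=1+D_t^2+\widetilde D_t^2+v(X_{t-1})+v(X_t),$$
so that $\mathbb Ee_t=5$. Fix $n=2^\nu$ with $\nu\ge1$, and set $\ell=\ell_\nu=2^{\lceil\alpha\nu\rceil}$, $q_r=n2^{-r}$ and $N_r=2^{r+6}$. The *blocks* are the integer intervals $(i\ell,(i+1)\ell]$ contained in $(0,n]$.

We add three families of random variables indexed by $t\in\mathbb Z$, all independent of each other and of the chain.

* $V_t$ is uniform on $(0,1)$. Time $t$ is a *$\theta$-cut* if $V_t\le\theta$ or $\ell$ divides $t$. The last $\theta$-cut not exceeding $t$ is denoted by $c_\theta(t)$.
* $U_t$ is uniform on $(0,1)$. For $r\ge0$, time $t$ is an *$r$-mark* if $U_tq_r\le e_t$. These sets increase with $r$, and every time is a $\nu$-mark. There are no $(-1)$-marks.
* Each time is a *break* with probability $1/n$.

We attach $V_t$ to time $t$, whereas a mark or break at $t$ is attached to the step from $t-1$ to $t$. Since $e_t$ is symmetric in $X_{t-1}$ and $X_t$, the joint law of the chain, the $V_t$, the marks and the breaks is then invariant under time reversal. Let $\mathcal F_t$ and $\mathcal G_t$ be generated by the variables attached to $(-\infty,t]$ and to $[t,\infty)$, respectively.

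Let $\mathcal U$ be the event that

(i) $\sum_{-n<t\le2n}e_t\le20n$;

(ii) for every $r\ge0$, there are at most $N_r$ $r$-marks in $(0,2n]$;

(iii) the first break after $0$ lies in $(n,2n]$.

Given a path $X$ satisfying (i), the count in (ii) has mean and variance at most $20\cdot2^r$. Chebyshev's inequality and the bounds $1/4\le(1-1/n)^n\le1/e$ then give
$$\mathbb P(\mathcal U\mid X)\ge1/10\quad\text{whenever (i) holds}. \tag{5}$$

### A.3 Tracking a threshold

Fix $s\ge0$ and write $N=N_s$. A *cell* is an interval $[\tau,\tau')$ between consecutive $s$-marks with $\tau'-\tau\le\ell$. Its *level* is $\min_{\tau\le t<\tau'}V_t$. The cell is *ahead of* $t$ if $t<\tau$ and there is no break in $(t,\tau']$. It is *behind* $t$ if $\tau'\le t$ and there is no break in $[\tau,t]$. Time reversal exchanges these two notions.

Let $A$ be the number of cells ahead of $0$, and put $\beta_{\nu,s}=\mathbb E\min(1,A/N)$. All exceptional probabilities below will be bounded in terms of $\beta_{\nu,s}$.

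**Lemma 3.** $\sum_\nu\beta_{\nu,s}\le C(s+1)/(1-\alpha)$.

*Proof.* Put $y=y_\nu=n/\ell$, and let $\bar e_\nu$ be the average of $e_1,\dots,e_{2\ell}$. Given $X$, the number $R$ of $s$-marks in $(0,2\ell]$ is a sum of independent indicators with mean at most $m=N\bar e_\nu/y$. Hence $\mathbb E\{(R-1)_+\mid X\}\le\min(m,m^2)$.

A cell ahead of $0$ has both of its marks in some interval $(i\ell,(i+2)\ell]$, with no break in $(0,i\ell]$. Therefore
$$\beta_{\nu,s}\le\sum_{i\ge0}(1-1/n)^{i\ell}\,\mathbb E\min\{1,(R-1)_+/N\}\le2\,\mathbb E\min(y,\ \bar e_\nu,\ N\bar e_\nu^2/y).$$

The function $\psi_y(w)=yw/(y+w)$ is concave in $w$. For $y'\le y/N$,
$$\psi_y(w)-\psi_{y'}(w)=\frac{w^2(y-y')}{(y+w)(y'+w)}\ge\frac18\min(y,\ w,\ Nw^2/y).$$
Let $a_\nu=\mathbb E\psi_{y_\nu}(\bar e_\nu)\in[0,5]$ and $j=\lceil(s+7)/(1-\alpha)\rceil$. For $\nu>j$ we have $y_{\nu-j}\le y_\nu/N$. Since $\bar e_\nu$ is an average of shifted copies of $\bar e_{\nu-j}$, concavity gives $\mathbb E\psi_{y_{\nu-j}}(\bar e_\nu)\ge a_{\nu-j}$. Thus $\beta_{\nu,s}\le16(a_\nu-a_{\nu-j})$. The sum telescopes, and $\beta_{\nu,s}\le1$ for $\nu\le j$. ∎

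**Lemma 4.** *Let $H=5N^{13/14}$. There is a family of at most $N^{3H}$ nondecreasing $(\mathcal F_t)$-adapted processes with the following property. On $\mathcal U$, outside an event of probability at most $CN^{-1/14}\beta_{\nu,s}$, for every $\theta\in(0,1]$ some member $(\theta_t)_{0\le t\le n}$ satisfies:*

(a) *$0\le\theta_t\le\theta$, and $(\theta_t)$ takes at most $H$ values;*

(b) *no cell $[\tau,\tau')$ with $0<\tau<\tau'\le t$ has its level in $(\theta_t,\theta]$.*

*Proof.* Write $\beta=\beta_{\nu,s}$ and $\varepsilon=N^{-2/7}$.

*Step 1: a measure with two interpretations.* Let $\Lambda_t^+$ put mass $1/N$ at the level of each of the $N$ *farthest* cells ahead of $t$, or of all such cells if there are fewer. Define $\Lambda_t^-$ in the same way from the cells behind $t$. By the Markov property and reversibility,
$$\mathbb E(\Lambda_t^+\mid\mathcal F_t)=\mathbb E(\Lambda_t^-\mid\mathcal G_t)=:\mu_t . \tag{6}$$
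The measure $\mu_t$ is a function of $X_t$. It has no atoms, and its total mass is at most $1$, with mean $\beta$. Put $F_t(z)=\mu_t[0,z]$.

Fix $t_0$ and a $\mathcal G_{t_0}$-measurable $z$. The quantity $\Lambda_t^-[0,z]\,1\{\text{no break in }(t,t_0]\}$ cannot increase as $t$ decreases from $t_0$. By (6),
$$\xi_t=F_t(z)\,1\{\text{no break in }(t,t_0]\}$$
is a $[0,1]$-valued supermartingale in reversed time. Since $1-\xi$ is a nonnegative submartingale, the squared increments of $\xi$ along successive stopping times have expected sum at most $1$. Stop each time $\xi$ has moved by more than $\varepsilon/2$. This shows that the maximal number $J$ of non-overlapping intervals over which $\xi$ changes by more than $\varepsilon$ satisfies
$$\mathbb E(J\mid\mathcal G_{t_0})\le4\varepsilon^{-2}. \tag{7}$$

*Step 2: the measure rarely changes.* Let $\zeta_0=0$. Let $\zeta_i$ be the first $t>\zeta_{i-1}$ such that $\mu_t(S)>\mu_{\zeta_{i-1}}(S)+4\varepsilon$ for some interval $S$. Let $I$ be the number of $i\ge1$ with $\zeta_i\le n$. We claim that
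$$\mathbb EI\le64\,\varepsilon^{-3}\beta. \tag{8}$$

Put $S_i=\{z:|F_{\zeta_i}(z)-F_{\zeta_{i-1}}(z)|>\varepsilon\}$. The continuous function $F_{\zeta_i}-F_{\zeta_{i-1}}$ rises by more than $4\varepsilon$ over some interval, so it rises by at least $\varepsilon$ over a subinterval of $S_i$. Hence $\mu_{\zeta_i}(S_i)\ge\varepsilon$. The times $\zeta_i$ depend only on $X$, so the forward identity in (6) gives
$$\frac\varepsilon4\,\mathbb EI\le\mathbb E\sum_{i=1}^I1\{\text{no break in }(0,\zeta_i]\}\,\Lambda^+_{\zeta_i}(S_i). \tag{9}$$

For $\tau\ge1$, let $E_\tau$ be the event that a cell starts at $\tau$ and is counted in $\Lambda^+_{\tau-1}$, and let $z_\tau$ be its level. Both are $\mathcal G_{\tau-1}$-measurable. The right side of (9) equals
$$N^{-1}\sum_{\tau\ge1}\mathbb E\big[1_{E_\tau}\,1\{\text{no break in }(0,\tau)\}\ \#\{1\le i\le I:\zeta_i<\tau,\ z_\tau\in S_i\}\big].$$
Apply (7) with $t_0=\min(n,\tau-1)$ and $z=z_\tau$. The $\tau$-th expectation is at most
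$$4\varepsilon^{-2}(1-1/n)^{\tau-1-t_0}\,\mathbb P(E_\tau)\le16\varepsilon^{-2}(1-1/n)^{\tau-1}\,\mathbb P(E_\tau).$$
Since $N^{-1}\sum_\tau(1-1/n)^{\tau-1}\mathbb P(E_\tau)=\beta$, this proves (8).

*Step 3: the tracking processes.* We build an adapted list of *candidates*, numbered in order of arrival. At each time $\zeta_i$, add the quantiles $\min\{z\ge0:F_{\zeta_i}(z)=l\varepsilon\}$ for all integers $0\le l\le F_{\zeta_i}(1)/\varepsilon$. At the end $\tau'$ of each cell $[\tau,\tau')$ with $\tau>0$, add its level.

Given $\theta$, let $\theta_t$ be the largest candidate not exceeding $\theta$ that has arrived by time $t$. Then (b) holds. By the choice of the quantiles and of the $\zeta_i$,
$$\mu_t(\theta_t,\theta]\le5\varepsilon. \tag{10}$$
A change of $\theta_t$ at a time other than the $\zeta_i$ occurs at the end of a cell, whose level becomes the new value. Call such a cell a *record*.

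Call a cell $[\tau,\tau')$ with level $z$ *crowded* if
$$\Lambda^+_{\tau'}\{z'>z:F_{\tau'}(z')\le F_{\tau'}(z)+5\varepsilon\}\ge\sqrt\varepsilon .$$
This property does not involve $\theta$. By (6) and Markov's inequality, its probability given $\mathcal F_{\tau'}$ is at most $5\sqrt\varepsilon$. So the number $I'$ of crowded cells among the first $N$ cells ahead of $0$ has mean at most $5\sqrt\varepsilon N\beta$. With (8), this gives
$$\mathbb P(I+I'>N^{13/14})\le69N^{-1/14}\beta .$$

Suppose that $\mathcal U$ occurs and that $I+I'\le N^{13/14}$. There are at most $N$ cells ahead of $0$, and they include all cells with $0<\tau<\tau'\le n$. By (10), a record followed before time $n$ by at least $\sqrt\varepsilon N+1$ further records is crowded. Hence $(\theta_t)$ takes at most $I+I'+\sqrt\varepsilon N+3\le H$ values, whatever $\theta$ is. Also, at most $(I+1)(1+1/\varepsilon)+N\le N^2$ candidates arrive by time $n$.

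For each subset of $\{1,\dots,N^2\}$ with at most $H$ elements, consider the running maximum, starting from $0$, of the arrived candidates with those indices. These processes form the required family. ∎

### A.4 Proof of Proposition 1

Let $Q_\theta$ be the sum of the squared increments of $M$ between consecutive $\theta$-cuts in $[0,n]$. For $r\ge-1$, let $[t]_r$ be the last time not exceeding $t$ that is an $r$-mark or a multiple of $\ell$. Call the level sets of $[\,\cdot\,]_r$ the *$r$-pieces*, and put
$$\Delta_r(t)=M_{[t]_{r+1}}-M_{[t]_r},\qquad Z_r(\theta)=\sum_{t=0}^{n-1}D_{t+1}\,\Delta_r(c_\theta(t)).$$
By telescoping,
$$Q_\theta=\sum_{t=1}^nD_t^2+2\sum_{t=0}^{n-1}D_{t+1}(M_t-M_{c_\theta(t)})=\sum_{t=1}^nD_t^2+2\sum_{r=-1}^{\nu-1}\{Z_r(1)-Z_r(\theta)\}. \tag{11}$$
Let $\omega_r$ be the maximum of $|M_t-M_u|$ over intervals $(u,t]$ that lie in one block and contain no $r$-mark. Then $|\Delta_r|\le\omega_r$, and $\omega_r=0$ for $r\ge\nu$.

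To each $r\ge0$ associate the finer scale $s=\lceil27r/26\rceil+10$, with $N$, $H$ and cells as in Section A.3. Let $T$ be the end $\tau'$ of the first cell with $\tau>0$. Each block contains at most one $s$-mark before $T$. If $T\le n$ and there is no break in $(0,n]$, then $A\ge1$. Hence
$$\mathbb P(T\le n)\le4N\beta_{\nu,s}. \tag{12}$$

*Step 1: oscillations.* If $t$ is not an $r$-mark, then $D_t^2<q_r$ and $v(X_{t-1})<q_r$. Given $\mathcal F_{t-1}$, time $t$ is an $r$-mark with probability at least $\min\{1,v(X_{t-1})/q_r\}$. Consequently, the martingale $\sum D_t1\{v(X_{t-1})<q_r\}$, run from any stopping time to the next $r$-mark, has conditional variance at most $q_r$.

By Kolmogorov's inequality, $M$ moves by $2\sqrt{q_r}$ strictly before that mark with conditional probability at most $1/4$. The overshoot is less than $\sqrt{q_r}$, so by iteration it moves by $3i\sqrt{q_r}$ with conditional probability at most $4^{-i}$.

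Apply this with $i=2(s+6)$ at $T$ and at the next $N_r$ $r$-marks, and use (12). On $\mathcal U$, outside an event of probability at most $CN^{-2}\beta_{\nu,s}$, every increment of $M$ over a subinterval of $(T,n]$ without $r$-marks is at most $C(r+1)\sqrt{q_r}$ in absolute value. Splitting intervals at $T$ gives
$$\omega_r\le2\omega_s+C(r+1)\sqrt{q_r}.$$
Now $2(s+1)\sqrt{q_s}\le0.7(r+1)\sqrt{q_r}$. So, on $\mathcal U$ and outside all these events, downward induction on $r$ yields
$$\omega_r\le w_r:=C(r+1)\sqrt{q_r}\quad\text{for all }r\ge0. \tag{13}$$
Since there are at most $N_0$ $0$-marks and $|D_t|\le\sqrt{20n}$, we also get $\omega_{-1}\le C\sqrt n$ and $|Z_{-1}(\theta)|\le N_0\omega_{-1}^2\le Cn$.

*Step 2: replacing $\theta$ by an adapted process.* Work on $\mathcal U$, with $r\ge0$. Consider first the terms of $Z_r(\theta)$ with $t+1<T$. In each block their multiplier vanishes, except possibly on one interval following an $(r+1)$-mark, where it is constant. These terms contribute at most $N_{r+1}\omega_r\omega_s$. The term with $t+1=T$ contributes at most $\omega_r\sqrt{20n}$.

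In the remaining terms, replace $c_\theta(t)$ by $c_{\theta_t}(t)$, with $(\theta_t)$ given by Lemma 4. Let $[a,a')$ be the $s$-piece containing $t$. The piece starting at $[t]_{-1}$ begins with a forced cut, and the pieces between it and $[a,a')$ are cells. By (b), the times $c_\theta(t)$ and $c_{\theta_t}(t)$ therefore lie in the same $s$-piece, on which $\Delta_r$ is constant, unless $\ell\nmid a$ and
$$\theta_t<\min_{a\le u\le t}V_u\le\theta .$$

By monotonicity, these exceptional $t$ form a subinterval of $[a,a')$. On it, the two multipliers differ by the constant $\Delta_r(a)-\Delta_r(c_\theta(a-1))$. This is at most $2\omega_r$ in absolute value, and it vanishes unless $(c_\theta(a-1),a]$ contains an $(r+1)$-mark. These intervals are disjoint for different pieces containing a $\theta$-cut, so at most $N_{r+1}$ pieces contribute.

The sum of $D_{t+1}$ over the exceptional subinterval is at most $\omega_s$ in absolute value, apart from the term $D_{a'}$ when $a'$ is an $s$-mark and $a'-1$ is exceptional. In that case $[a,a')$ is a cell with level in $(\theta_{a'-1},\theta]$, so $\theta_{a'}\ne\theta_{a'-1}$. This happens at most $H$ times, and these terms add up to at most $\sqrt{20nH}$ in absolute value. Altogether,
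$$\sup_\theta|Z_r(\theta)|\le\max_{(\theta_t)}\Big|\sum_{T\le t<n}D_{t+1}\Delta_r(c_{\theta_t}(t))\Big|+3N_{r+1}\omega_r\omega_s+3\omega_r\sqrt{20nH}, \tag{14}$$
where the maximum is over the family in Lemma 4.

*Step 3: the union bound.* The multipliers in (14) are predictable. Apply (3) to each member of the family, with $y=20nw_r^2$ and $x^2=2y(3H+2)\log N$. By (12), the total exceptional probability is at most $8\beta_{\nu,s}/N$. Outside all the exceptional events, (13) and (14) give
$$\sup_\theta|Z_r(\theta)|\le Cn(r+1)^2\big(2^{13s/28-r/2}+2^{(r-s)/2}\big)\le Cn(r+1)^22^{-r/56}.$$
This is summable in $r$. Define
$$\mathcal B_\nu=\mathcal U\cap\{\omega_{-1}^2+\sup\nolimits_\theta Q_\theta>C_0n\},$$
with $C_0$ a sufficiently large absolute constant. By (11) and Lemma 3,
$$\sum_\nu\mathbb P(\mathcal B_\nu)\le C\sum_s2^{-s/14}\sum_\nu\beta_{\nu,s}<\infty. \tag{15}$$

*Step 4: removing the randomization.* Fix a path $X$ that satisfies (i) and has $\mathbb P(\mathcal B_\nu\mid X)\le1/20$. By (5), we have $\omega_{-1}^2\le C_0n$, and $\mathbb P(Q_\theta\le C_0n\mid X)\ge1/20$ for every $\theta$.

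Adding or removing a cut at $t$ changes $Q_\theta$ by at most $2\omega_{-1}|M_t-M_{c_\theta(t-1)}|$. The Efron–Stein inequality gives
$$\operatorname{Var}(Q_\theta\mid X)\le4\omega_{-1}^2\sum_{t=1}^n\theta\,\mathbb E\{(M_t-M_{c_\theta(t-1)})^2\mid X\}\le4\omega_{-1}^2\,\mathbb E(Q_\theta\mid X).$$
Chebyshev's inequality now forces $\mathbb E(Q_\theta\mid X)\le Cn$ for every $\theta$.

This conditional mean is the sum over blocks $K$ of $\sum_{t,u\in K}D_tD_u(1-\theta)^{|t-u|}$. At a frequency $\varphi$ in the fundamental interval, the Fourier transform of $(1-|j|/b)_+$ is at most $10\min\{b,1/(b\varphi^2)\}$. That of $(1-1/b)^{|j|}$ is at least $\frac12\min\{b,1/(b\varphi^2)\}$. A window of length $b\le\ell$ meets at most two blocks, so
$$\|D\|_b^2\le2\sum_K\|D1_K\|_b^2\le40\,\mathbb E(Q_{1/b}\mid X)\le Cn .$$
For any interval $S\subset(0,n]$, at most $2b$ windows are cut by its ends. Hence $\|D1_S\|_b^2\le\|D\|_b^2+8\omega_{-1}^2\le Cn$.

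By (15) and Markov's inequality, we have shown that
$$\sum_\nu\mathbb P\Big(\text{(i) holds and }\max_{S\subset(0,n]}\ \max_{b\le\ell}\|D1_S\|_b^2>Cn\Big)<\infty .$$
Reflecting time about $n/2$ gives the same statement for $\widetilde D$. By the ergodic theorem, (i) holds for all large $\nu$. The Borel–Cantelli lemma, with $S=(0,n']$ for $n/2<n'\le n$, completes the proof. ∎

## Appendix B. Proof of Lemma 2

The idea is to resample an initial stretch of the chain, which moves the vector $(\widehat\Gamma_k)_{h<k\le2h}$ by a large amount. Here constants may depend on $P$ and $f$.

Put $\eta_t=Y_t+Y_{t+1}$. Use (4), and apply (3) in both time directions to all partial sums on a grid of $n^2$ frequencies. With the ergodic theorem and the Borel–Cantelli lemma, this gives
$$\max_{m\le n}\ \sup_\varphi\Big|\sum_{t=1}^m\eta_te^{\mathrm i\varphi t}\Big|=O(\sqrt n\log n)\quad\text{almost surely}. \tag{16}$$
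The grid suffices because the derivative in $\varphi$ is $O(n^2)$. The partial sums of $Y$ are then also $O(\sqrt n\log n)$. So $n\widehat\Gamma_k=W_k+O(\log^2n)$ uniformly in $k$, where $W_k$ is $n\widehat\Gamma_k$ computed without subtracting $\bar Y$. Writing $W=(W_k)_{h<k\le2h}$, it suffices to show that $\|W\|_1>n^{1.1}$ eventually.

By (P), the law of $(X_0,X_p,X_{2p})$ tends to $\pi^{\otimes3}$ in total variation. Since $f$ is not constant, we can fix $p$ such that $Y_p$ is not a function of $(X_0,X_{2p})$. Let $m=\lfloor h/p\rfloor$, and let $\mathcal H$ be generated by $X_0,X_{2p},\dots,X_{2pm}$ and all later states. Given $\mathcal H$, the $m$ intermediate segments are independent.

Resample these segments independently from their conditional laws, obtaining $Y'$ and $W'$. Let $u^{(i)}$ be the restriction of $Y-Y'$ to segment $i$. All the lags involved exceed $2h$, so for large $n$
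$$W-W'=\sum_{i\le m}A_iu^{(i)},\qquad(A_iu)_k=\sum_{t\in\text{segment }i}u_t\,\eta_{t+2k}.$$
The matrices $A_i$ are $\mathcal H$-measurable. Given $\mathcal H$, the $u^{(i)}$ are independent and symmetric, so we may multiply them by independent random signs. Call segment $i$ *good* if $\delta\le\|u^{(i)}\|_2\le1/\delta$, where $\delta>0$ is fixed so that this has positive probability.

For some $c>0$, the following $\mathcal H$-measurable conditions hold almost surely for all large $n$:

1. The conditional expected number of good segments is at least $2ch$.
2. $\|A_iu\|_1\ge ch\|u\|_2$ for all $u$ and all $i\le m$.
3. $\sup_\varphi|\sum_{2h<t\le6h}\eta_te^{\mathrm i\varphi t}|\le n^{0.6}$.

The first follows from the ergodic theorem and the third from (16). For the second, $\|A_iu\|_1$ is an ergodic sum for the double shift over $h$ consecutive indices in $[0,3h]$. It thus equals $h\,\mathbb E|\sum_ju_j\eta_j|+o(h)$, uniformly in $i$ and, by compactness, in unit vectors $u$. The expectation is positive for $u\ne0$, because $(Y_t)$ has a positive spectral density, namely a mixture of Poisson kernels.

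Suppose that the three conditions hold. By Hoeffding's inequality there are at least $ch$ good segments, except with conditional probability $e^{-c'h}$. In that case, condition on everything except the signs of the good segments. Then $\Phi=\|W-W'\|_1$ is a convex function of these signs.

By condition 3 and Parseval's identity, $\Phi$ has Euclidean Lipschitz constant at most $\kappa=\sqrt h\,n^{0.6}/\delta$. By symmetry, the Khintchine and Cauchy–Schwarz inequalities, and condition 2,
$$\mathbb E\Phi\ge(2h)^{-1/2}\sum_{i\text{ good}}\|A_iu^{(i)}\|_1\ge c''h^{3/2},$$
which is of order $n^{9/8}$.

Talagrand's inequality states that a convex $\kappa$-Lipschitz function of independent signs satisfies $\mathbb P(|\Phi-\mathbb E\Phi|\ge x)\le Ce^{-x^2/(C\kappa^2)}$ (Ledoux, 2001). Since $W$ and $W'$ are conditionally independent with the same law, under conditions 1–3 we obtain
$$\mathbb P(\|W\|_1\le n^{1.1}\mid\mathcal H)^2\le\mathbb P(\|W-W'\|_1\le2n^{1.1}\mid\mathcal H)\le C\exp(-n^{0.3}/C).$$
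The Borel–Cantelli lemma finishes the proof. ∎
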